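\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}

\title{The finite asymptotic approximate groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A non-empty finite subset of a group is an asymptotic approximate group, in the sense of Nathanson, if and only if it generates a virtually nilpotent group. We also find the optimal exponent for the number of translates, and show that the property is decided at a single scale.
\end{abstract}

\section{Introduction}

Let $A$ be a non-empty subset of a group $G$, and let $A^h$ be the set of products of exactly $h$ elements of $A$. The set $A$ need not be symmetric and need not contain the identity. Nathanson \cite{N} introduced the following property of the sequence $(A^h)$.

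\begin{definition}
For integers $r\geq 2$ and $h\geq 1$, let $N_A(r,h)$ be the least cardinality of a set $X\subset G$ such that $A^{rh}\subset XA^h$. We call $A$ an {\em asymptotic approximate group} if for every $r$ there is an integer $\ell$ such that $N_A(r,h)\leq \ell$ for all large $h$.
\end{definition}

Nathanson proved that every finite subset of an abelian group is an asymptotic approximate group, and that a basis of the free group of rank two is not. Biswas and Moens \cite{BM} extended the positive result to semilinear subsets of abelian groups. This leaves open which finite subsets of non-abelian groups have the property. To our knowledge the answer was not known even for nilpotent groups.

The difficulty comes from the absence of inverses. Suppose that $\langle A\rangle$ is virtually nilpotent. If $A^h$ contains the ball about the identity of radius proportional to $h$, as it does when $A$ is symmetric and contains $1$, then the property is a standard consequence of Ruzsa's covering argument \cite{R}. In general, that argument covers $A^{rh}$ by translates of $A^h(A^h)^{-1}$, and not of $A^h$, however well one knows the numbers $|A^h|$. In the abelian case Nathanson uses Khovanskii's comparison \cite{Kh} of $A^h$ with a convex polytope, which has no direct counterpart here.

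Two elementary facts will be used throughout. The second shows that it is enough to test the definition with $r=2$.

\begin{lemma}\label{lemma.basic}
If $m\leq m'$, then $A^m$ lies in a left translate of $A^{m'}$. Moreover
$$N_A(2,h)\leq N_A(r,h)\leq N_A(2,h)^{r-1}.$$
\end{lemma}
\begin{proof}
For $a\in A$ we have $a^{m'-m}A^m\subset A^{m'}$, which gives the first assertion and the first inequality. If $A^{2h}\subset XA^h$, then $A^{(i+1)h}\subset XA^{ih}$ for all $i\geq1$, so $A^{rh}\subset X^{r-1}A^h$.
\end{proof}

Our main result (Theorem~\ref{theorem.main}) is that a finite set $A$ is an asymptotic approximate group exactly when $\langle A\rangle$ is virtually nilpotent. In that case the best value of $\ell$ is $r^D$, up to a factor depending only on $D$, where $D$ is the growth degree of $\langle A\rangle$ or one less. Unlike the bound in \cite{N}, this involves neither $|A|$ nor the torsion of the group. We also prove that a bound on $N_A(2,n)$ for one large $n$ gives a bound at all larger scales (Theorem~\ref{theorem.onescale}). For infinite sets the dividing line is different: the theorem of Biswas and Moens extends to the rational subsets of a finitely generated group if and only if the group is virtually abelian (Theorem~\ref{theorem.rational}).

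The main step is to show that in a group with volume doubling, the positive words of length at most $n$ fill a whole ball of radius proportional to $n$. The center of this ball may be far from the identity, and we find it by counting.

Section~\ref{section:balls} contains this step. Section~\ref{section:finite} treats finite sets and Section~\ref{section:rational} treats rational sets. Some remaining problems are listed in Section~\ref{section:questions}. Logarithms are in base 2.

\section{Balls made of positive words}\label{section:balls}

In this section $B$ is a finite subset of a group, with $1\in B$. We write
$$S=B\cup B^{-1},\qquad b(n)=|B^n|,\qquad s(n)=|S^n|.$$

\subsection{Arbitrary groups}

The first two lemmas are the isoperimetric argument of Coulhon and Saloff-Coste \cite{CSC}, applied to the sets $B^p$.

\begin{lemma}\label{lemma.invariance}
For $p\geq0$ and $g\in S^t$ we have $|B^pg\setminus B^p|\leq t\,(b(p+1)-b(p))$.
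\end{lemma}
\begin{proof}
Put $V=B^p$ and $\|g\|=|Vg\setminus V|$. Then $\|gg'\|\leq\|g\|+\|g'\|$. Since $V$ and $Vg$ have the same finite cardinality, $\|g^{-1}\|=|V\setminus Vg|=\|g\|$. For $g\in B$ we have $Vg\setminus V\subset B^{p+1}\setminus B^p$. So $\|g\|\leq b(p+1)-b(p)$ for all $g\in S$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lemma.growth}
For all integers $p\geq0$ and $t,k\geq1$,
$$b(p+2tk)\geq\min\{2^kb(p),\ s(t)/2\}.$$
\end{lemma}
\begin{proof}
Suppose that $b(p+2tk)<s(t)/2$. Let $p\leq i<p+2tk$ and $V=B^i$. The sum of $|Vg\cap V|$ over the whole group is $|V|^2$, and $s(t)>2|V|$. Hence some $g\in S^t$ has $|Vg\cap V|\leq|V|/2$. Lemma~\ref{lemma.invariance} now gives $b(i+1)\geq(1+\frac1{2t})\,b(i)$. Multiply these inequalities and use $(1+\frac1{2t})^{2t}\geq2$.
\end{proof}

Lemma~\ref{lemma.invariance} says that each short word keeps most points of $B^p$ inside $B^p$. We need a single point that works for all short words at once. We take a point where a convolution is large, and check that the convolution varies slowly. This is a familiar way of finding structure in product sets; see Croot and Sisask \cite{CS} for the non-abelian setting. Here the two factors will have very different radii.

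\begin{lemma}\label{lemma.center}
Let $p,q,t\geq1$ be integers such that
$$b(p+1)<\Big(1+\frac1{2t}\Big)b(p)\qquad\mbox{and}\qquad b(q+p)\leq2b(q).$$
Then $B^{q+p}$ contains a left translate of $S^t$.
\end{lemma}
\begin{proof}
Put $U=B^q$ and $V=B^p$, and let
$$\varphi(y)=|\{(u,v)\in U\times V: uv=y\}|=|V\cap U^{-1}y|.$$
The support of $\varphi$ is $B^{q+p}$ and its sum is $b(q)b(p)$. So there is an $x$ with $\varphi(x)\geq b(p)/2$. For $g\in S^t$, Lemma~\ref{lemma.invariance} gives $|V\setminus Vg^{-1}|=|Vg\setminus V|<b(p)/2$. Therefore
$$\varphi(xg)=|Vg^{-1}\cap U^{-1}x|\geq\varphi(x)-|V\setminus Vg^{-1}|>0,$$
that is, $xg\in B^{q+p}$.
\end{proof}

\subsection{Groups with volume doubling}

For a positive integer $\Delta$, set
$$M(\Delta)=2^{10}\Delta^2\lceil\log(2\Delta)\rceil^2.$$

\begin{theorem}\label{theorem.ball}
Let $\Delta$, $j$ and $m_0$ be positive integers such that
\begin{equation}\label{eq.doubling}
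s(m_0)\leq2^jb(m_0)\qquad\mbox{and}\qquad s(2m)\leq2^\Delta s(m)\ \mbox{ for all }m\geq m_0.
\end{equation}
Put $M=M(\Delta)$ and $m_1=(2j+1)m_0$. Then for every integer $t\geq m_1$, the set $B^{Mt}$ contains a left translate of $S^t$.
\end{theorem}

\begin{proof}
Fix $t\geq m_1$.

\medskip
\noindent{\em Claim: $b(9\Delta t)\geq s(t)/2$.}

\noindent Let $t_i=2^im_0$. We show by induction that $b(m_1+4\Delta t_i)\geq s(t_i)/2$. Lemma~\ref{lemma.growth} gives
$$b(m_1)\geq\min\{2^jb(m_0),\,s(m_0)/2\}=s(m_0)/2,$$
which settles the case $i=0$. Since $4\Delta t_{i+1}=4\Delta t_i+2t_{i+1}\Delta$, the same lemma and the induction hypothesis give
$$b(m_1+4\Delta t_{i+1})\geq\min\{2^\Delta s(t_i)/2,\ s(t_{i+1})/2\}=s(t_{i+1})/2.$$
Now choose $i$ with $t\leq t_i<2t$. Then $m_1+4\Delta t_i\leq9\Delta t$, and the Claim follows.

\medskip
Let $\lambda=\lceil\log(2\Delta)\rceil$ and $L=16\Delta\lambda$, so that $M=4L^2$. Both $\log\Delta$ and $\log\lambda$ are at most $\lambda-1$, so
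$$\log(4M)=2(6+\log\Delta+\log\lambda)\leq8+4\lambda\leq16\lambda.$$
Thus $(4M)^\Delta\leq2^L$. By (\ref{eq.doubling}) and the Claim,
\begin{equation}\label{eq.total}
b(Mt)\leq s(Mt)\leq(2M)^\Delta s(t)\leq(4M)^\Delta b(9\Delta t)\leq2^Lb(9\Delta t).
\end{equation}

We use this bound twice. First, $9\Delta t+2t(L+1)\leq3Lt\leq Mt$. So there is a $p$ with $9\Delta t\leq p<3Lt$ and $b(p+1)<(1+\frac1{2t})b(p)$, since otherwise $b(Mt)\geq2^{L+1}b(9\Delta t)$. Second, $(L+1)p\leq3L(L+1)t\leq Mt$. So there is a $q\in\{p,2p,\ldots,Lp\}$ with $b(q+p)\leq2b(q)$, since otherwise $b(Mt)>2^Lb(p)$, again contradicting (\ref{eq.total}). As $q+p\leq Mt$, Lemma~\ref{lemma.center} finishes the proof.
\end{proof}

\subsection{Words of a fixed length}\label{section.lift}

Let $A$ be a non-empty finite subset of $G$. To keep track of the exact length of a word we pass to $G\times\Z$. From now on we take
$$B=(A\times\{1\})\cup\{(1,0)\},\qquad\mbox{so that}\qquad B^n=\bigcup_{i=0}^nA^i\times\{i\},$$
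where $A^0=\{1\}$. Let
$$E_t=\{g\in G:(g,0)\in S^t\}.$$
This set is symmetric and contains $1$, and $E_tE_u\subset E_{t+u}$.

Fix $a\in A$. The sets $(E_t\times\{0\})(a,1)^i$ with $|i|\leq t$ are disjoint subsets of $S^{2t}$. Also, if $(g,i)\in S^t$, then $|i|\leq t$ and $ga^{-i}\in E_{2t}$. Hence
\begin{equation}\label{eq.slices}
|E_t|\leq\frac{s(2t)}{2t+1}\qquad\mbox{and}\qquad|E_{2t}|\geq\frac{s(t)}{2t+1}.
\end{equation}

\begin{lemma}\label{lemma.cover}
Suppose that $B$ satisfies (\ref{eq.doubling}), and let $M$ and $m_1$ be as in Theorem~\ref{theorem.ball}. Let $h\geq4Mm_1$ and $r\geq2$, and put $u=\lfloor h/(4M)\rfloor$ and $w=17Mru$. Then $A^h$ contains a left translate of $E_{4u}$, and
$$N_A(r,h)\leq\frac{2u+1}{2w+1}\cdot\frac{s(2w)}{s(u)}.$$
\end{lemma}
\begin{proof}
We have $u\geq m_1$ and $4Mu\leq h\leq8Mu$. By Theorem~\ref{theorem.ball}, there is an element $(x,i)$ with $(x,i)S^{4u}\subset B^h$. Then $0\leq i\leq h$ and $xE_{4u}\subset A^i$, so $a^{h-i}xE_{4u}\subset A^h$.

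Since $A^{rh}\subset a^{rh}E_{2rh}$, it remains to cover $E_{2rh}$ by left translates of $E_{4u}$. This is Ruzsa's argument. Let $Y\subset E_{2rh}$ be maximal such that the sets $yE_{2u}$, $y\in Y$, are pairwise disjoint. By maximality,
$$E_{2rh}\subset YE_{2u}E_{2u}^{-1}\subset YE_{4u}.$$
As $2rh+2u\leq w$, the disjoint sets $yE_{2u}$ lie in $E_w$. So $|Y|\leq|E_w|/|E_{2u}|$, and (\ref{eq.slices}) gives the stated bound.
\end{proof}

\section{Finite sets}\label{section:finite}

We keep the notation of Section~\ref{section.lift}.

\subsection{Virtually nilpotent groups}

We use two classical theorems. By Gromov \cite{Gro}, a finitely generated group of polynomial growth is virtually nilpotent. By Pansu \cite{P} (see also \cite{B}), if $S$ is a finite symmetric generating set of a virtually nilpotent group and $1\in S$, then $|S^n|/n^d$ has a finite positive limit. Here $d$ is an integer, the {\em growth degree} of the group.

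\begin{definition}
Let $A$ be finite, and suppose that $\langle A\rangle$ is virtually nilpotent of growth degree $d$. Set $D(A)=d-1$ if some homomorphism $\langle A\rangle\to\Z$ sends every element of $A$ to $1$, and $D(A)=d$ otherwise.
\end{definition}

\begin{lemma}\label{lemma.degree}
If $\langle A\rangle$ is virtually nilpotent, then $\langle B\rangle$ is virtually nilpotent of growth degree $D(A)+1$.
\end{lemma}
\begin{proof}
The projection $\langle B\rangle\to\langle A\rangle$ is onto. It is injective exactly when $\langle B\rangle$ is the graph of a homomorphism to $\Z$ sending $A$ to $1$, and then the growth degree is $d$. Otherwise $\langle B\rangle$ contains $(1,k)$ for some $k\neq0$. It then has finite index in $\langle A\rangle\times\Z$, which has growth degree $d+1$.
\end{proof}

\begin{theorem}\label{theorem.main}
A non-empty finite subset $A$ of a group is an asymptotic approximate group if and only if $\langle A\rangle$ is virtually nilpotent. In that case, with $D=D(A)$ and $C_D=34\,M(D+2)$, we have for every $r\geq2$
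$$r^D\leq\limsup_{h\to\infty}N_A(r,h)\leq2\,(C_Dr)^D.$$
Moreover, there is a constant $K_A$ such that $N_A(r,h)\leq K_Ar^D$ for all $r\geq2$ and all $h\geq1$.
\end{theorem}

\begin{proof}
Suppose that $\langle A\rangle$ is virtually nilpotent. By Lemma~\ref{lemma.degree} and Pansu's theorem, $s(n)\sim cn^{D+1}$ with $c>0$. So (\ref{eq.doubling}) holds with $\Delta=D+2$ and suitable $m_0$ and $j$. As $h\to\infty$, the bound in Lemma~\ref{lemma.cover} tends to
$$\frac{(34Mr)^{D+1}}{17Mr}=2\,(34Mr)^D.$$
This proves the upper bound, so $A$ is an asymptotic approximate group.

The ratio $s(n)/n^{D+1}$ is bounded away from $0$ and $\infty$ for $n\geq1$. So for $h\geq4Mm_1$, Lemma~\ref{lemma.cover} gives $N_A(r,h)=O_A(r^D)$ uniformly in $r$ and $h$. For the finitely many smaller values of $h$, we have $N_A(r,h)\leq|A^{rh}|\leq|E_{2rh}|=O_A(r^D)$ by (\ref{eq.slices}). This proves the last assertion.

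Now let $A$ be any non-empty finite set with $N_A(r,h)\leq\ell$ for all $h\geq h_0$. Then
\begin{equation}\label{eq.iterate}
|A^{r^ih_0}|\leq\ell^i|A^{h_0}|\qquad\mbox{for all }i\geq0.
\end{equation}
If $\langle A\rangle$ is virtually nilpotent, then Lemma~\ref{lemma.cover} and (\ref{eq.slices}) give $|A^h|\geq|E_{4u}|\geq c'h^D$ for large $h$, with $c'>0$. Comparing with (\ref{eq.iterate}) yields $\ell\geq r^D$, which is the lower bound.

It remains to show that (\ref{eq.iterate}) forces $\langle A\rangle$ to be virtually nilpotent. This follows from Grigorchuk's theorem on cancellative semigroups of polynomial growth \cite{Gri}, but Lemma~\ref{lemma.growth} also reduces it directly to Gromov's theorem. Since $|A^n|$ is non-decreasing, (\ref{eq.iterate}) shows that $b(n)$ is bounded by a polynomial. Lemma~\ref{lemma.growth} with $p=0$ and $k=t$ gives $b(2t^2)\geq\min\{2^t,s(t)/2\}$. Hence $s(t)\leq2b(2t^2)$ for large $t$. So $\langle B\rangle$ is virtually nilpotent, and so is its quotient $\langle A\rangle$.
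\end{proof}

For nilpotent groups we get a bound that is uniform in the set and holds at every scale.

\begin{corollary}
Let $A$ be a set of $k$ elements in a nilpotent group of class at most $c$. Then for all $r\geq2$ and $h\geq1$,
$$N_A(r,h)\leq K_{k,c}\,r^{D},\qquad\mbox{where}\quad D=-1+\sum_{i=1}^c\sum_{e\mid i}\mu(e)k^{i/e}$$
and $\mu$ is the M\"obius function. No smaller exponent works for all such sets.
\end{corollary}
\begin{proof}
A homomorphism cannot increase $N_A(r,h)$. So it suffices to apply Theorem~\ref{theorem.main} to a basis of the free nilpotent group of rank $k$ and class $c$. This group has a homomorphism to $\Z$ sending the basis to $1$. Its growth degree is the double sum, by the formulas of Bass--Guivarc'h and Witt.
\end{proof}

For $c=1$ the exponent is $k-1$, as in \cite{N}. For $c=2$ it is $k^2-1$.

\subsection{A single scale}

We need two more results from the literature.
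\begin{itemize}
\item[(a)] (Tao \cite[Lemma 3.4]{T}.) If $P$ is a finite subset of a group and $|P^3|\leq K|P|$, then any product of $m$ factors, each equal to $P$ or $P^{-1}$, has at most $C(K,m)|P|$ elements.
\item[(b)] (Breuillard and Tointon \cite[Theorem 1.1]{BT}.) For every $K$ there are $n_1$ and $\theta$ with the following property. If $S$ is a finite symmetric set containing $1$, and $|S^{2n+1}|\leq K|S^n|$ for some $n\geq n_1$, then $|S^{2m}|\leq\theta|S^m|$ for all $m\geq n$.
\end{itemize}

\begin{theorem}\label{theorem.onescale}
For every $\ell$ there are $n_0$ and $\ell'$ with the following property. If $A$ is a non-empty finite subset of a group and $N_A(2,n)\leq\ell$ for some $n\geq n_0$, then $N_A(2,h)\leq\ell'$ for all $h\geq n$.
\end{theorem}

\begin{proof}
All constants in this proof depend only on $\ell$. Put $P=B^{2n}$ and $K=6\ell^5$. Lemma~\ref{lemma.basic} gives $|A^{6n}|\leq\ell^5|A^n|$, and we have $b(2n)\geq(n+1)|A^n|$. Hence
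$$|P^3|=b(6n)\leq(6n+1)|A^{6n}|\leq K|P|.$$
Fix an integer $k$ with $2^k>K$. We may assume $n\geq k$, and then $t=\lfloor n/k\rfloor\geq n/(2k)$. There is a $p$ with $2n\leq p<4n$ and $b(p+1)<(1+\frac1{2t})b(p)$, since otherwise $b(4n)\geq2^kb(2n)>K|P|$. By Lemma~\ref{lemma.invariance}, $B^pg$ meets $B^p$ for every $g\in S^t$. Thus $S^t\subset P^{-2}P^2$, and $S^{5n}\subset(P^{-2}P^2)^{10k}$. By (a), there is a constant $j\geq1$ such that
$$s(5n)\leq2^jb(2n)\leq2^js(2n).$$

If $n_0$ is large enough, we can apply (b) at radius $2n$. It follows that (\ref{eq.doubling}) holds with $m_0=2n$, this $j$, and a constant $\Delta$. For $h\geq4Mm_1$, Lemma~\ref{lemma.cover} gives
$$N_A(2,h)\leq\frac{s(68Mu)}{s(u)}\leq(136M)^\Delta.$$

Finally, let $n\leq h<4Mm_1$. Then $2h\leq in$ for the constant $i=16M(2j+1)$. By Lemma~\ref{lemma.basic}, $A^{2h}$ lies in a left translate of $A^{in}$. This is covered by $\ell^{i-1}$ left translates of $A^n$, each of which lies in a left translate of $A^h$. So $N_A(2,h)\leq\ell^{i-1}$.
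\end{proof}

Together with Theorem~\ref{theorem.main}, this gives a dichotomy.

\begin{corollary}
Let $A$ be finite and non-empty. Then $N_A(2,h)$ is bounded if $\langle A\rangle$ is virtually nilpotent, and tends to infinity otherwise.
\end{corollary}

\section{Rational sets}\label{section:rational}

A subset of a group is {\em rational} if it is obtained from finite sets by finitely many unions, products and passages to the generated submonoid. In an abelian group the rational sets are the semilinear ones, that is, the finite unions of translates of finitely generated submonoids \cite{ES}. So the abelian case of the next theorem is the result of \cite{BM}.

\begin{theorem}\label{theorem.rational}
Let $G$ be a finitely generated group. Every non-empty rational subset of $G$ is an asymptotic approximate group if and only if $G$ is virtually abelian.
\end{theorem}

The obstruction lies in the Heisenberg group $H$, which we view as $\Z^3$ with the product
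$$(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+xy').$$

\begin{lemma}\label{lemma.heisenberg}
Let $\alpha=(1,0,0)$, $\beta=(0,1,0)$ and $A=\{\alpha^i:i\geq0\}\cup\{\beta\}$. Then $N_A(2,h)$ is infinite for every $h\geq2$.
\end{lemma}
\begin{proof}
In a positive word, $z$ is the number of pairs formed by a letter $\alpha$ and a later letter $\beta$. So on $A^h$ we have $0\leq y\leq h$ and $z\leq hx$. On the left translate of $A^h$ by $(x_0,y_0,z_0)$, the function $z-hx$ is therefore at most $z_0+2h|x_0|$. But this function takes the value $i$ at $\alpha^i\beta^{h+1}$, which lies in $A^{h+2}\subset A^{2h}$ for every $i\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem.rational}]
Suppose that every non-empty rational subset is an asymptotic approximate group. By Theorem~\ref{theorem.main}, $G$ is virtually nilpotent, so it has a torsion-free nilpotent subgroup $G_0$ of finite index. If $G_0$ is not abelian, take a non-central element of its second center, and an element of $G_0$ that does not commute with it. Their commutator is central in $G_0$ and has infinite order, so they generate a copy of $H$. Let $A\subset H$ be the set in Lemma~\ref{lemma.heisenberg}. A translate $gA^h$ meets $H$ only if $g\in H$, so $A$ is not an asymptotic approximate group in $G$ either. Hence $G_0$ is abelian.

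Conversely, let $Z$ be an abelian normal subgroup of finite index, and let $A$ be non-empty and rational. The intersection of a rational subset of $G$ with a finite index subgroup is a rational subset of that subgroup \cite{Gru}. Applying this to the sets $x^{-1}A\cap Z$, for $x$ in a transversal of $Z$, we can write
$$A=x_1C_1\cup\cdots\cup x_kC_k,$$
where the $C_i$ are submonoids of $Z$. Let $F=\{x_1,\ldots,x_k\}\subset A$, and let $Q$ be the image of $\langle F\rangle$ in $G/Z$. The finite group $Q$ acts on $Z$ by conjugation. Let $C$ be the product of all the $Q$-conjugates of all the $C_i$. This is a submonoid of $Z$ normalized by $F$, so $A^h\subset F^hC$ for all $h$.

Since $Q$ is finite, each of its elements is the image of a positive word in $F$. So we can choose a word $v=x_{i_1}\cdots x_{i_m}$, with prefixes $v_j=x_{i_1}\cdots x_{i_j}$, such that the pairs $(v_jZ,i_j)$ exhaust $Q\times\{1,\ldots,k\}$. Then
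$$A^m\supset x_{i_1}C_{i_1}\cdots x_{i_m}C_{i_m}=\Big(\prod_{j=1}^mv_jC_{i_j}v_j^{-1}\Big)v=Cv=vC.$$
Hence $vF^{h-m}C=vCF^{h-m}\subset A^h$ for $h\geq m$.

Let $h\geq2m$, so that $rh\leq2r(h-m)$. By Lemma~\ref{lemma.basic} and Theorem~\ref{theorem.main}, there is a set $Y$ with $|Y|\leq K_F(2r)^{D(F)}$ and $F^{rh}\subset YF^{h-m}$. Therefore
$$A^{rh}\subset F^{rh}C\subset YF^{h-m}C\subset Yv^{-1}A^h,$$
and $A$ is an asymptotic approximate group.
\end{proof}

\section{Open Questions}\label{section:questions}

\begin{itemize}
\item {\em How large is the ball?} Theorem~\ref{theorem.ball} gives $M$ of order $\Delta^2\log^2(2\Delta)$. For $B=\{0,e_1,\ldots,e_d\}\subset\Z^d$, the set $B^n$ contains a translate of $S^t$ only if $n\geq(d+1)t$. So $M$ must grow at least linearly in $\Delta$. We do not know whether linear growth is enough.

\item {\em Do the covering numbers stabilize?} For a finite set generating a virtually nilpotent group, and a fixed $r$, is $N_A(r,h)$ constant for large $h$?

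\item {\em Bounds at a single scale.} Our proof of Theorem~\ref{theorem.onescale} gives no explicit values for $n_0$ and $\ell'$. Can $\ell'$ be taken polynomial in $\ell$?

\item {\em Rational subsets of nilpotent groups.} Theorem~\ref{theorem.rational} classifies groups, and not individual sets. Which rational subsets of the Heisenberg group are asymptotic approximate groups?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BM} A. Biswas and W. A. Moens, On semilinear sets and asymptotic approximate groups, {\em Discrete Math.} 345 (2022).

\bibitem{B} E. Breuillard, Geometry of locally compact groups of polynomial growth and shape of large balls, {\em Groups Geom. Dyn.} 8 (2014), 669--732.

\bibitem{BT} E. Breuillard and M. Tointon, Nilprogressions and groups with moderate growth, {\em Adv. Math.} 289 (2016), 1008--1055.

\bibitem{CSC} T. Coulhon and L. Saloff-Coste, Isop\'erim\'etrie pour les groupes et les vari\'et\'es, {\em Rev. Mat. Iberoamericana} 9 (1993), 293--314.

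\bibitem{CS} E. Croot and O. Sisask, A probabilistic technique for finding almost-periods of convolutions, {\em Geom. Funct. Anal.} 20 (2010), 1367--1396.

\bibitem{ES} S. Eilenberg and M. P. Sch\"utzenberger, Rational sets in commutative monoids, {\em J. Algebra} 13 (1969), 173--191.

\bibitem{Gri} R. I. Grigorchuk, Semigroups with cancellations of polynomial growth, {\em Mat. Zametki} 43 (1988), 305--319.

\bibitem{Gro} M. Gromov, Groups of polynomial growth and expanding maps, {\em Publ. Math. IH\'ES} 53 (1981), 53--73.

\bibitem{Gru} Z. Grunschlag, {\em Algorithms in geometric group theory}, Ph.D. thesis, University of California, Berkeley, 1999.

\bibitem{Kh} A. G. Khovanskii, Newton polyhedron, Hilbert polynomial, and sums of finite sets, {\em Funct. Anal. Appl.} 26 (1992), 276--281.

\bibitem{N} M. B. Nathanson, Every finite subset of an abelian group is an asymptotic approximate group, {\em J. Number Theory} 191 (2018), 175--193; arXiv:1512.03130.

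\bibitem{P} P. Pansu, Croissance des boules et des g\'eod\'esiques ferm\'ees dans les nilvari\'et\'es, {\em Ergodic Theory Dynam. Systems} 3 (1983), 415--445.

\bibitem{R} I. Z. Ruzsa, An analog of Freiman's theorem in groups, {\em Ast\'erisque} 258 (1999), 323--326.

\bibitem{T} T. Tao, Product set estimates for non-commutative groups, {\em Combinatorica} 28 (2008), 547--594.

\end{thebibliography}

\end{document}
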